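# Cochain algebras of mapping spaces beyond the connectivity range.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a finite complex and $Y$ a nilpotent space. We determine when the cochain algebra of the cosimplicial space $Y^K$ models the singular cochain algebra of the space of maps from $K$ to $Y$. Over any field, the comparison map is a quasi-isomorphism as soon as it is bijective on cohomology in degrees $\le 0$. No connectivity, finite type or completeness assumption is made on $Y$. We translate this condition into homotopy theory: always in characteristic zero, and under a finiteness assumption in low degrees in characteristic $p$. We also give a criterion for non-nilpotent targets, and examples showing that the remaining hypotheses cannot be dropped.

# Introduction.

A simplicial finite set $K$ and a space $Y$ determine a cosimplicial space $Y^K$ whose realization is the mapping space $Y^{|K|}$. Anderson [1] proposed to compute the cohomology of the latter from the cochains of the former. After work of Bott-Segal [6], Bousfield [7] and Bendersky-Gitler [4], Patras and Thomas [19, Thm. 2] showed that the natural map
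$$\phi:|NC(Y^K)|^*\longrightarrow C^*(Y^{|K|})$$
is a quasi-isomorphism of algebras when $K$ is weakly equivalent to a finite simplicial set of dimension $n$ and $Y$ is $n$-connected. When $\phi$ is a quasi-isomorphism, $Y^K$ is called *convergent*.

In characteristic $p$, connectivity can be traded for finiteness. Shipley [21] obtained convergence criteria for cosimplicial spaces whose mod $p$ homology is of finite type. They apply in particular when the homotopy groups of $Y$ are finite $p$-groups; see also Podkorytov [20]. Related results are due to Morel [18] for profinite spaces and to Fresse [14] for $E_\infty$-algebras. Ginot, Tradler and Zeinalian [15] give an $E_\infty$ form of the theorem of [19] and discuss targets whose low homotopy groups are finite.

This article gives a necessary and sufficient condition that requires neither connectivity nor finite type. For every nilpotent $Y$, convergence is decided in degrees $\le0$, and in characteristic $p$ it is decided in degree $0$ alone (Theorem 1). We then make the condition explicit (Theorem 2). In characteristic zero, the mapping space must be connected and the rational homological dimension of $K$ must not exceed the rational connectivity of $Y$. In characteristic $p$, if the homology of $Y$ is finite in low degrees, the set $[K,Y]$ must be finite and unchanged by $p$-completion. For example, the model for maps from $\mathbf{CP}^2\#\mathbf{CP}^2$ to $S^2$ converges over $\mathbf F_p$ exactly when $p\not\equiv1 \bmod 4$. Theorem 3 treats arbitrary connected targets.

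For targets of finite type, the characteristic $p$ statements are close to Shipley's theorems. The main point is the general case, where new phenomena occur. The model can converge with infinitely many components, and it can diverge for a connected mapping space with $p$-complete target. Our method is to compute the fibre of a component of $Y^{|K|}$ over $Y^K$ by a cobar construction, uniformly in the component. It rests on Dwyer's convergence theorem [13] and on the towers of Bousfield and Kan [8]. Pro-objects are also used by Bachmann and Burklund [3] to remove finite type hypotheses from $p$-adic homotopy theory.

**Content.** 1. Mapping spaces and towers. 2. Convergence of the cochain algebra. 3. Examples.

# 1 Mapping spaces and towers.

This section collects the results that we quote. It then compares the components of a mapping space with their $p$-adic approximations (Proposition 1).

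## 1.1 Notations.

Fibres, pullbacks and limits of spaces are taken in the homotopy sense, and diagrams are homotopy coherent. Unless otherwise indicated, coefficients are in a field $\Bbbk$. Throughout:

- $K$ is a non-empty simplicial set with each $K_q$ finite, weakly equivalent to a finite simplicial set of dimension $n$;
- $d$ is the largest integer such that $H_d(K;\mathbf Q)\neq0$;
- $Y$ is a connected space, and $Y^K$ is the cosimplicial space $[q]\mapsto Y^{K_q}$;
- $M(Y)=Y^{|K|}$, $[K,Y]=\pi_0M(Y)$, and $M(Y)_f$ is the component of $f$. The image of $f$ under a change of target is still written $f$.

All statements and proofs also apply to pointed mapping spaces, on replacing the chains of $K$ by reduced chains.

## 1.2 Cochains and homology of a system.

For a cosimplicial space $Z$, let $A(Z)=|NC(Z)|^*$ be the normalized direct sum total complex of $[q]\mapsto C^*(Z[q])$, with its shuffle product [19, 2.2]. It is the homotopy colimit of the $C^*(Z[q])$.

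We call *system* a tower $Z=\{Z_s\}$ of cosimplicial spaces, and put $A(Z)=\operatorname{colim}_sA(Z_s)$. Spaces, towers of spaces and cosimplicial spaces are particular systems. A map of systems is an *$A$-equivalence* if it induces an isomorphism on $H^*A$. The algebra map $H^*(\phi)$ is the one induced by the canonical map of systems $M(Y)\to Y^K$.

Let $T_s(Z)$ be the total complex of the normalized chain bicomplex of $Z_s$, modulo the cosimplicial degrees $>s$. It vanishes below degree $-s$. Put
$$\mathcal H_i(Z)=\{H_iT_s(Z)\}_s .$$
This is an object of the abelian category of towers of vector spaces and pro-morphisms. There, a tower $V$ is zero when for each $s$ some transition map $V_t\to V_s$ vanishes, and the levelwise tensor product is exact. Relative groups $\mathcal H_i(Z,Z')$ are defined by mapping cones. Writing $V^\vee=\operatorname{colim}_s\operatorname{Hom}(V_s,\Bbbk)$, we have $H^iA(Z)=\mathcal H_i(Z)^\vee$.

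**Lemma 1** *The functor $V\mapsto V^\vee$ is exact, and $V^\vee=0$ implies $V=0$.*

**Proof.** Exactness is clear. Suppose that, for some $s$, all the images $I_t\subset V_s$ of the $V_t$ are non-zero. If the $I_t$ stabilize, choose a linear form on $V_s$ that is non-zero on their stable value. Otherwise, pick a vector in $I_t\setminus I_{t+1}$ at each strict inclusion. These vectors are independent, so some linear form takes the value $1$ on all of them. In both cases the form is non-zero in $V^\vee$. ◇

A map of systems is therefore injective, surjective or bijective on $H^iA$ exactly when it is epic, monic or invertible on $\mathcal H_i$. These conditions depend only on the characteristic, so in the proofs **we take $\Bbbk$ to be a prime field**.

We use the following known results.

**(C1)** If $Y$ is $n$-connected, $Y^K$ is convergent [19, Thm. 2].

**(C2)** A $\Bbbk$-homology equivalence $K'\to K$ of simplicial finite sets induces a quasi-isomorphism $A(Y^{K'})\to A(Y^K)$ [19, Lemma 2]. By simplicial approximation, we may therefore assume that $K$ itself is finite of dimension $n$.

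**(C3)** Let $F\to E\to B$ be a fibre sequence with $B$ connected. If $\pi_1B$ acts nilpotently on each $H_i(F)$, the homology spectral sequence of the cobar construction $[r]\mapsto E\times B^r$ converges strongly to $H_*(F)$ [13]. Equivalently, $F\to E\times B^\bullet$ is an $A$-equivalence [7, §2].

**(C4)** In characteristic $p$, $Y^K$ is convergent if all the homotopy groups of $Y$ are finite $p$-groups [21, Thm. 6.1], [20, Thm. 0.5].

## 1.3 Nilpotent spaces and their $p$-adic towers.

The Postnikov tower of a nilpotent space refines into principal fibrations
$$(\star)\qquad Y'\longrightarrow Y\longrightarrow K(\Pi,m),\qquad m\ge2 .$$
If $Y$ is nilpotent, so is each $M(Y)_f$, and localizing $Y$ at a set of primes localizes $M(Y)_f$ [17, Ch. II]. In a fibre sequence $F\to E\to B$ of connected spaces with $E$ and $B$ nilpotent, $F$ is nilpotent and $\pi_1B$ acts nilpotently on each $H_i(F)$ [8, II.4, II.5].

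Fix a prime $p$. A space is *elementary* if it is built from a point by finitely many fibrations $(\star)$ in which $\Pi$ is an $\mathbf F_p$-vector space, of any dimension. Equivalently, it is nilpotent with finitely many non-zero homotopy groups, each of exponent a power of $p$. If $W$ is elementary, so are its powers $W^S$ and the components of $M(W)$.

Choose a reduced model of $Y$, with Kan loop group $GY$. Let $Y_s$ be the $s$-th Postnikov section of $\overline W(GY/\Gamma_sGY)$, where $\Gamma_s$ is the restricted mod $p$ lower central series. The spaces $Y_s$ are elementary. A map of towers of pointed connected spaces is a *pro-equivalence* if it is a pro-isomorphism on each homotopy group. We recall from [8, I.6, III.3, III.6, III.7, IV.4, VI]:

**(T1)** $Y\to\{Y_s\}$ is a pro-isomorphism in mod $p$ homology, and $\widehat Y=\lim Y_s$ is the $p$-completion of $Y$. For nilpotent $Y$, the space $\widehat Y$ is nilpotent and is the $H_*(-;\mathbf F_p)$-localization of $Y$. Limits of elementary spaces are local.

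**(T2)** A map of towers of elementary spaces is a pro-isomorphism in mod $p$ homology if and only if it is a pro-equivalence. Hence the first property in (T1) characterizes $\{Y_s\}$ among such towers, up to pro-equivalences under $Y$.

**(T3)** The functor $Y\mapsto\{Y_s\}$ preserves the connectivity of maps. It takes $(\star)$ to a fibre sequence, up to pro-equivalence.

We shall also need:

**(T4)** If $H_i(Y;\mathbf F_p)$ is finite for $i\le j$, then $\pi_iY_s$ is finite for $i\le j$.

Indeed, the simplicial vector space $GY/\Gamma_2GY$ has homotopy $\widetilde H_{*+1}(Y;\mathbf F_p)$. It is thus homotopy equivalent to one that is finite in dimensions $<j$. Each $\Gamma_s/\Gamma_{s+1}$ is obtained from it by applying degreewise a homogeneous component of the free restricted Lie algebra functor, and so has finite homotopy in degrees $<j$.

## 1.4 Completion of the components.

Consider the tower of spaces
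$$\widehat M(Y)=\Big\{\coprod_{f\in[K,Y]}M(Y_s)_f\Big\}_s .$$
The indexing set of the sum does not depend on $s$.

**Proposition 1** *Let $Y$ be nilpotent. If $[K,Y]\to[K,Y_s]$ is injective for some $s$, then $M(Y)\to\widehat M(Y)$ is a pro-isomorphism in mod $p$ homology.*

We first prove an analogue for $\widehat Y$, and then transfer it to towers.

**Lemma 2** *Let $Y$ be nilpotent. If $[K,Y]\to[K,\widehat Y]$ is injective, each map $M(Y)_f\to M(\widehat Y)_f$ is a mod $p$ homology equivalence.*

**Proof.** The space $Y$ is the pullback of $\widehat Y\to\widehat Y[1/p]\leftarrow Y[1/p]$. This form of the arithmetic square reduces, through the fibrations $(\star)$, to Eilenberg-Mac Lane spectra. For these it holds because $p$ acts invertibly on the fibre of the completion map.

Put $U=M(\widehat Y[1/p])_f$ and $U'=M(Y[1/p])_f$. The pullback of $M(\widehat Y)_f\to U\leftarrow U'$ is a union of components of $M(Y)$, all lying over $M(\widehat Y)_f$. By hypothesis it equals $M(Y)_f$. In particular it is connected.

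Let $G=\pi_1U$, let $H$ be the image of $\pi_1U'$, and put $G_i=H\cdot\gamma_iG$, where $\gamma_i$ is the lower central series. These nilpotent groups are uniquely $p$-divisible [17, Ch. I]. We have $G_1=G$, and $G_c=H$ for large $c$. Moreover $G_{i+1}$ is normal in $G_i$, and $Q_i=G_i/G_{i+1}$ is a $\mathbf Z[1/p]$-module. Let $U_i\to U$ be the covering defined by $G_i$, and let $P_i$ be its pullback to $P_1=M(\widehat Y)_f$.

The fibre of $U'\to U_c$ is connected and nilpotent, with uniquely $p$-divisible homotopy groups. It is therefore mod $p$ acyclic. It is also the fibre of $M(Y)_f\to P_c$, so this map is a mod $p$ equivalence. It follows that $P_c$, and hence every $P_i$, is a connected covering of $P_1$. All the $P_i$ are thus nilpotent.

In the fibre sequence $P_{i+1}\to P_i\to K(Q_i,1)$, the group $Q_i$ consequently acts nilpotently on each $H_j(P_{i+1};\mathbf F_p)$. Such an action factors through a group of exponent a power of $p$. Since $Q_i$ is $p$-divisible, the action is trivial. As $K(Q_i,1)$ is mod $p$ acyclic, $P_{i+1}\to P_i$ is a mod $p$ equivalence. ◇

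For a set, group or space $X$, let $X^\flat=\operatorname{colim}_j\prod_{i\ge j}X$ be the object of germs of sequences in $X$. This construction commutes with homotopy groups and finite limits, hence with $M(-)$. For a tower of pointed connected spaces, put
$$L\{X_s\}=\lim_sX_s^\flat .$$
The use of germs to detect pro-isomorphisms goes back to E. M. Brown and to Grossman [16].

**Lemma 3** *(a) The space $L\{X_s\}$ is connected. A map of towers is a pro-equivalence if and only if $L$ takes it to an equivalence.*

*(b) If $Y$ is nilpotent and $S$ is a set, then $(Y^S)^\flat\to L\{(Y_s)^S\}$ is a $p$-completion.*

**Proof.** (a) Let $\{G_s\}$ be a tower of groups with transition maps $\rho$. Given sequences $(x_{s,i})_i$ in the $G_s$, set $y_{s,i}=1$ for $s>i$. For $s\le i$, set $y_{s,i}=x_{s,i}\,\rho(y_{s+1,i})$ by descending induction. Then $x_s=y_s\,\rho(y_{s+1})^{-1}$ as germs. So $\lim^1G_s^\flat$ is trivial. Hence $L\{X_s\}$ is connected, with homotopy groups $\lim_s(\pi_jX_s)^\flat$.

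The functor $\lim G_s^\flat$ inverts pro-isomorphisms. Conversely, suppose that $\{G_s\}\to\{G'_s\}$ is not pro-injective. There are an index $s$ and, for all $i\ge s$, elements $x_i\in\ker(G_i\to G_i')$ with non-trivial image in $G_s$. The sequence $(x_i)$ defines a non-trivial element in the kernel of $\lim G_t^\flat\to\lim G_t'^\flat$. If the map is not pro-surjective, choose instead $x_i\in G_i'$ whose image in $G'_s$ does not come from $G_s$. This gives an element outside the image.

(b) The source is nilpotent and the target is local, so there is a natural comparison map from the completion of the source to the target. By (T3) and (a), both sides preserve the fibrations $(\star)$ and take highly connected maps to highly connected maps. It suffices therefore to treat $Y=K(\Pi,m)$ with $m\ge2$.

In this case $\{Y_s\}$ can be replaced by $\{K(\Pi\otimes^{L}\mathbf Z/p^s,m)\}$. Indeed, the fibres of the maps from $Y$ to these elementary spaces form the tower $\cdots\xrightarrow{p}Y\xrightarrow{p}Y$. Multiplication by $p^j$ vanishes on $\widetilde H_i(Y;\mathbf F_p)$ for $p^j>i$, because it acts there as the $p^j$-th convolution power of $\mathrm{id}-\eta\epsilon$. The Serre spectral sequence and (T2) then justify the replacement.

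The target in (b) is now $\lim K(\Pi'\otimes^L\mathbf Z/p^s,m)$, with $\Pi'=(\Pi^S)^\flat$. By the same argument, this is the completion of $K(\Pi',m)$. ◇

**Proof of Proposition 1.** Put $S=[K,Y]$ and $X=(Y^S)^\flat$. By Lemma 3, $\widehat X=L\{(Y_s)^S\}$. For some $s$, the set $[K,X]=([K,Y]^S)^\flat$ injects into $([K,Y_s]^S)^\flat$. Hence it injects into $[K,\widehat X]$.

Consider
$$P=\prod_{f\in S}M(Y)_f,\qquad P^{(s)}=\prod_{f\in S}M(Y_s)_f .$$
These are components of $M(Y^S)$ and $M((Y_s)^S)$, so $P$ is nilpotent and $P^{(s)}$ is elementary. The space $P^\flat$ is a component of $M(X)$. The space $L\{P^{(s)}\}$ is a union of components of $M(\widehat X)$, and it is connected. By Lemma 2, $P^\flat\to L\{P^{(s)}\}$ is a $p$-completion.

There are maps of towers under $P$
$$\{P_s\}\longrightarrow\{(P^{(s)})_s\}\longleftarrow\{P^{(s)}\}.$$
The second is a pro-equivalence by (T1) and (T2). The functor $L$ takes both outer towers to $p$-completions of $P^\flat$, so it takes the first map to an equivalence. By Lemma 3(a), that map is also a pro-equivalence.

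Thus each tower $\{H_i(P^{(s)},P;\mathbf F_p)\}$ is zero. For every $f$, the tower $\{H_i(M(Y_s)_f,M(Y)_f;\mathbf F_p)\}$ is a levelwise retract of it. The same transition maps therefore vanish for all $f$, and the direct sum over $f$ is zero as well. ◇

# 2 Convergence of the cochain algebra.

## 2.1 The convergence criteria.

**Theorem 1** *Let $\Bbbk$ be any field and $Y$ any nilpotent space. The algebra map*
$$\phi:|NC(Y^K)|^*\longrightarrow C^*(Y^{|K|})$$
*is a quasi-isomorphism if and only if $H^i(\phi)$ is bijective for all $i\le0$. In positive characteristic, this holds if and only if*
$$H^0(\phi):H^0A(Y^K)\longrightarrow\Bbbk^{[K,Y]}$$
*is bijective.*

**Theorem 2** *Let $Y$ be nilpotent.*

*(a) In characteristic zero, $Y^K$ is convergent if and only if $[K,Y]$ has one element and $\widetilde H_i(Y;\mathbf Q)=0$ for $i\le d$.*

*(b) In characteristic $p$, assume that $H_i(Y;\mathbf F_p)$ is finite for $i\le n$. Then $Y^K$ is convergent if and only if*
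$$[K,Y]\longrightarrow\lim_s\,[K,Y_s]$$
*is a bijection of finite sets. If $H_{n+1}(Y;\mathbf F_p)$ is also finite, the limit is $[K,\widehat Y]$.*

For instance, by (T2) and (T3), the condition in (b) holds when $\pi_1Y,\dots,\pi_nY$ are finite $p$-groups, whatever the higher homotopy groups are. This case already includes the characteristic $p$ statements (C1) and (C4) for nilpotent targets.

Both theorems are obtained together with a criterion for arbitrary targets. We write $Y_{\mathbf Q}$ for the $H_*(-;\mathbf Q)$-localization of $Y$.

**Theorem 3** *Let $Y$ be any connected space.*

*(a) In characteristic zero, $Y^K$ is convergent if and only if $\widetilde H_i(Y;\mathbf Q)=0$ for $i\le d$ and $M(Y)\to M(Y_{\mathbf Q})$ is a rational homology equivalence.*

*(b) In characteristic $p$, if $H^0(\phi)$ is bijective, there is a natural isomorphism of algebras*
$$H^*A(Y^K)\cong\operatorname{colim}_s\prod_{f\in[K,Y]}H^*(M(Y_s)_f).$$
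*The cosimplicial space $Y^K$ is convergent if and only if $H^0(\phi)$ is bijective and $M(Y)\to\widehat M(Y)$ is a pro-isomorphism in mod $p$ homology.*

## 2.2 Characteristic zero.

Here $\Bbbk=\mathbf Q$. The map $Y^K\to(Y_{\mathbf Q})^K$ is a homology equivalence in each cosimplicial degree, hence an $A$-equivalence. Recall also that $Y_{\mathbf Q}$ is $j$-connected if $\widetilde H_i(Y)=0$ for $i\le j$ [8, I.6, VII.3].

**Proposition 2** *(a) If $\widetilde H_i(Y)=0$ for $i\le d$, then $M(Y_{\mathbf Q})$ is connected and $(Y_{\mathbf Q})^K$ is convergent.*

*(b) Otherwise, $H^i(\phi)$ fails to be bijective for some $i\le0$.*

**Proof.** (a) Let $K'\subset K$ consist of the $(d-1)$-skeleton together with a set of non-degenerate $d$-simplices forming a basis of the normalized $d$-chains modulo boundaries. In the pointed case, choose it to contain the base point. The inclusion is a rational homology equivalence. By (C2) and the locality of $Y_{\mathbf Q}$, we may replace $K$ by $K'$. Since $Y_{\mathbf Q}$ is $d$-connected, the mapping space is connected and (C1) applies.

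(b) We show that either $A(Y^K)$ has cohomology in a negative degree, or $H^0A(Y^K)$ is not a product of copies of $\mathbf Q$. The class we use is the analogue of a generator of non-positive degree in the Brown-Szczarba model [9].

Let $c\le d$ be the least degree with $\widetilde H_c(Y)\neq0$. If $c\ge2$, replace $Y$ by $Y_{\mathbf Q}$. By the Hurewicz theorem, there are a map $S^c\to Y$ and a cocycle $y$ on $Y$ whose class pulls back to a generator $v$ of $H^c(S^c)$.

The sphere is formal. Using polynomial forms, we obtain a chain of algebra quasi-isomorphisms between $C^*((S^c)^T)$ and $H^*(S^c)^{\otimes T}$, natural in the finite set $T$. The quotient of the latter algebra by the square of its augmentation ideal is $\mathbf Q\oplus(v\otimes\mathbf QT)$. Evaluating on $K$ gives an algebra map
$$\theta:H^*A(Y^K)\longrightarrow\mathbf Q\oplus\big(v\otimes H_*(K)\big),$$
where the second summand is an ideal of square zero.

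Let $z=\sum z_\sigma\sigma$ be a $d$-cycle of $K$ that is not a boundary. The cochain $\sum z_\sigma\,\mathrm{pr}_\sigma^*y$ on $Y^{K_d}$ defines a class $u\in H^{c-d}A(Y^K)$. By naturality in $T$, we have $\theta(u)=v\otimes[z]\neq0$. This settles the case $c<d$.

If $c=d$, then $\theta(u^2)=0$, so $u$ is not a multiple of $u^2$. In a product of fields, every element is a multiple of its square. ◇

**Proof of Theorems 1, 2 and 3 in characteristic zero.** Theorem 3(a) follows from Proposition 2 and the naturality of $\phi$.

Let $Y$ be nilpotent, and suppose that $H^i(\phi)$ is bijective for $i\le0$. By Proposition 2, $\widetilde H_i(Y)=0$ for $i\le d$, and $\mathbf Q^{[K,Y]}\cong H^0(M(Y_{\mathbf Q}))=\mathbf Q$. So the conditions of Theorem 2(a) hold.

Under these conditions, $M(Y)\to M(Y_{\mathbf Q})$ is the rationalization of a connected nilpotent space. Theorem 3(a) then gives convergence. ◇

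## 2.3 Cobar fibres in characteristic $p$.

For the rest of section 2, $\Bbbk=\mathbf F_p$.

**Lemma 4** *For every system $Z$, $\mathcal H_i(Z)=0$ for $i<0$. There are natural associative isomorphisms*
$$\mathcal H_*(Z\times Z')\cong\mathcal H_*(Z)\otimes\mathcal H_*(Z'),$$
*and likewise when $Z$ is replaced by a pair.*

**Proof.** The complex $A(Z)$ is a sifted homotopy colimit of cochain algebras, so it is also their colimit as an $E_\infty$-algebra. The $E_\infty$-algebras over $\mathbf F_p$ on whose cohomology $P^0$ is invertible include all cochain algebras, are closed under colimits, and have no cohomology in negative degrees [10, §1.2]. Lemma 1 gives the first assertion.

The Eilenberg-Zilber maps compare $T_s(Z\times Z')$ with the tensor product of the two normalized bicomplexes, modulo total cosimplicial degree $>s$. They induce pro-isomorphisms in homology, since the cosimplicial homotopies shift that degree by one. These quotients are interleaved with the complexes $T_s(Z)\otimes T_s(Z')$.

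For fixed $s$, only finitely many negative degrees occur in $H_*T_s(Z)$ and $H_*T_s(Z')$. So one transition map into level $s$ vanishes in all of them. The Künneth terms involving a negative degree therefore form a zero tower. The same argument applies to mapping cones. ◇

In particular, $\mathcal H_*(Z)$ is a non-negatively graded coalgebra in towers, and $A$-equivalences are stable under finite products.

Let $g:U\to X$ be a map of pointed systems. Its *cobar fibre* $\Phi(g)$ is the diagonal of the cobar construction $[r]\mapsto U\times X^r$. Thus
$$\Phi(g)[q]=U[q]\times X[q]^q,\qquad A(\Phi(g))\simeq\operatorname{hocolim}_rA(U\times X^r).$$
The functor $\Phi$ commutes with finite products, and it preserves $A$-equivalences by Lemma 4. There is a natural map from the levelwise fibre of $g$ to $\Phi(g)$. It is an $A$-equivalence if (C3) applies at each level. We put $\omega X=\Phi(*\to X)$.

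A system is *acyclic* if it is $A$-equivalent to a point. We call $g$ a *local equivalence* if $\Phi(g)$ is acyclic.

**Lemma 5** *(a) Pointed $A$-equivalences, and finite products of local equivalences, are local equivalences.*

*(b) A map from $(U'\to X')$ to $(U\to X)$ whose two components are local equivalences induces a local equivalence of cobar fibres.*

*(c) If $h$ is a local equivalence, then $g$ is a local equivalence if and only if $hg$ is.*

**Proof.** The system $\Phi(\mathrm{id})$ is acyclic, because its cobar construction has an extra codegeneracy. This gives (a).

Given a square, we can apply $\Phi$ to the rows and then to the resulting map, or start with the columns. The two results differ only by a permutation of factors. This gives (b).

For the square with rows $hg$, $h$ and columns $g$, $\mathrm{id}$, the same observation reads
$$\Phi\big(\Phi(hg)\to\Phi(h)\big)\cong\Phi\big(\Phi(g)\to\Phi(\mathrm{id})\big).$$
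If $\Phi(h)$ is acyclic, the two sides are $A$-equivalent to $\Phi(hg)$ and $\Phi(g)$ respectively. This gives (c). ◇

**Lemma 6** *Let $V$ be any $\mathbf F_p$-vector space. Then $\mathcal H_i(\omega K(V,1))=0$ for $i>0$, and $\omega^2K(V,1)$ is acyclic.*

**Proof.** Consider the homology spectral sequence of $\omega K(V,1)$. Its normalized $E^1$-term vanishes in negative total degrees, since $K(V,1)$ is connected. Fix $s$ and $i>0$.

For $V=\mathbf F_p$, the group $V$ acts nilpotently on $\mathbf F_p[V]$. By (C3), there is an $r\ge2$ such that $E^r$ vanishes in filtrations $\le s$ and total degrees $1,\dots,i$. This property passes, with the same $r$, to tensor products and filtered colimits of such spectral sequences. It therefore holds for every $V$.

It follows that $H_iT_{s+r}\to H_iT_s$ is zero. Indeed, if a class had non-zero image, its first non-zero image in the tower would define a non-zero element of $E^r$ in filtration $\le s$. This proves the first assertion.

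By Lemma 4, each $A((\omega K(V,1))^j)$ now has cohomology only in degree $0$. Their homotopy colimit $A(\omega^2K(V,1))$ has no cohomology in positive degrees, and its $H^0$ is a quotient of $\Bbbk$. This quotient is non-zero because the system is pointed. Lemma 4 excludes negative degrees. ◇

## 2.4 Elementary targets.

**Proposition 3** *Let $W$ be elementary. For every $f$, the map $M(W)_f\to W^K$, pointed by $f$, is a local equivalence. More generally, for any family of maps $(f_j)_{j\in S}$, the projection*
$$\coprod_{j\in S}\Phi\big(M(W)_{f_j}\to W^K\big)\longrightarrow S$$
*is an $A$-equivalence.*

**Proof.** *Step 1: $W=K(V,m)$ and $f=0$.* Represent $W$ by a simplicial vector space, so that $W^K=\operatorname{Hom}(\mathbf F_pK,W)$. By the Dold-Kan correspondence, $\mathbf F_pK$ is simplicially homotopy equivalent to a finite sum of reduced chain spaces of spheres $(S^1)^{\wedge i}$. Hence $W^K$ is cosimplicially homotopy equivalent to a finite product of cosimplicial spaces $\omega^iW$. We may treat these factors separately.

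If $i<m$, the map $K(V,m-i)\to\omega^iW$ is an $A$-equivalence, by repeated use of (C3). If $i\ge m$, the base component of $\Omega^iW$ is contractible. The cobar fibre in question is then $\omega^{i+1}W$, which is $A$-equivalent to $\omega^{i+2-m}K(V,1)$. It is acyclic by Lemma 6.

*Step 2: induction.* Let $W'\to W\to K(V,m)$ be a principal fibration with $m\ge2$, and assume the first assertion for $W$. Let $f'\in M(W')$ have image $f$. Put $E=K(V,m)^K$, and let $B$ be the component of zero in $M(K(V,m))$. The point $f'$ makes all the maps below pointed. There is a commutative square
$$
\begin{array}{ccc}
M(W')_{f'}&\xrightarrow{\ \alpha\ }&\Phi(M(W)_f\to B)\\
\downarrow&&\downarrow{\scriptstyle\beta}\\
W'^K&\xrightarrow{\ \gamma\ }&\Phi(W^K\to E).
\end{array}
$$
Each $E[q]$ is simply connected, so $\gamma$ is an $A$-equivalence. The map $\beta$ is a local equivalence by Step 1, the induction hypothesis and Lemma 5(b). By Lemma 5(c), it remains to treat $\alpha$.

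The space $B$ is a connected simplicial vector space. Write $B\simeq B'\times K(Q,1)$, where $\pi_1B'$ is the image of $\pi_1M(W)_f$ and $Q$ is a complement. The pointed map $M(W)_f\to K(Q,1)$ is null. The fibre of $M(W)_f\to B'$ is connected, so it is the component $M(W')_{f'}$. Thus $\alpha$ is the product of the two maps
$$M(W')_{f'}\longrightarrow\Phi(M(W)_f\to B'),\qquad *\longrightarrow\omega K(Q,1).$$
The first is an $A$-equivalence by (C3), since $M(W)_f$ and $B'$ are nilpotent. The second is a local equivalence by Lemma 6.

*Step 3: families.* Apply the first assertion to the elementary space $W^S$ and the map $(f_j)_j$. We obtain an acyclic system $D$. Each $D_j=\Phi(M(W)_{f_j}\to W^K)$ is a pointed retract of $D$: insert the base points $f_l$ in the factors $l\ne j$. A transition map that vanishes on the reduced homology tower of $D$ therefore vanishes on those of all the $D_j$. So the direct sum of these reduced towers is zero. ◇

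## 2.5 From local equivalences to convergence.

The next lemma is a Whitehead theorem for systems. Its proof adapts to towers the usual connectivity estimate for the bar construction; compare [10, §1.3].

**Lemma 7** *Let $(U_j)_{j\in S}$ be towers of pointed connected spaces, and let $g:U=\coprod U_j\to X$ be a map to a system. Assume that:*

*1) $g$ is an isomorphism on $\mathcal H_0$;*

*2) $\coprod_j\Phi(U_j\to X)\to S$ is an $A$-equivalence, where in the $j$-th summand $X$ is pointed through $U_j$.*

*Then $g$ is an $A$-equivalence.*

**Proof.** The base points give a map $S\to X$. Put $\mathcal C=\mathcal H_*(X)$. By 1), $\mathcal C_0$ is the constant coalgebra $\Bbbk[S]$. For a system $Z$ over $X$, let $\Psi(Z)$ be the diagonal of the two-sided cobar construction
$$[r]\mapsto Z\times X^r\times S.$$
An extra codegeneracy shows that $\Psi(X)\to S$ is an $A$-equivalence.

We first show that $\Psi(U)\to\Psi(X)$ is an $A$-equivalence. The system $\Psi(U)$ is the disjoint union of $\coprod_j\Phi(U_j\to X)$ and of the part $\Psi'$ formed by the terms $U_i\times X^r\times\{j\}$ with $i\ne j$. By Lemma 4, $H^0A$ of the term $r=1$ of $\Psi'$ consists of all functions of triples $(i,l,j)\in S^3$ with $i\neq j$. The two cofaces pull the Kronecker function $\delta_{il}$ back to $1$ and to $0$. Hence $1=0$ in the ring $H^*A(\Psi')$, and this ring vanishes. The claim now follows from 2).

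The relative homology $\mathcal R=\mathcal H_*(X,U)$ is a non-negatively graded right $\mathcal C$-comodule. Suppose it is non-zero, and let $a$ be its lowest degree. For a left comodule $\mathcal P$, write $\operatorname{Cotor}^r(\mathcal R,\mathcal P)$ for the cohomology of the cobar complex $\mathcal R\otimes\mathcal C^{\otimes\bullet}\otimes\mathcal P$. Filtering by $r$ gives a spectral sequence with
$$E_2^{r,t}=\big(\operatorname{Cotor}^r(\mathcal R,\mathcal C_0)_t\big)^\vee$$
in total degree $t-r$. The filtration is increasing, exhaustive and starts at $r=0$. So the spectral sequence converges to the relative cohomology of $\Psi(U)\to\Psi(X)$, which is zero. We claim that
$$(\star\star)\qquad E_2^{r,t}=0\ \text{ for } t-r<a,\qquad E_2^{0,a}=\mathcal R_a^\vee .$$

For a left comodule $\mathcal P$, consider the cotensor product $I(\mathcal P)=\mathcal C\,\square_{\mathcal C_0}\mathcal P$. It is a retract of the cofree comodule $\mathcal C\otimes\mathcal P$, through the idempotent
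$$\mathcal C\otimes\mathcal P\longrightarrow\mathcal C\otimes\mathcal C_0\otimes\mathcal C_0\otimes\mathcal P\xrightarrow{1\otimes\delta\otimes1}\mathcal C\otimes\mathcal P,$$
where $\delta$ is the Kronecker pairing on $\Bbbk[S]$. So $I(\mathcal P)$ has no higher Cotor. The coaction $\mathcal P\to I(\mathcal P)$ is monic, and it is an isomorphism up to and including the lowest degree of $\mathcal P$.

Iterating on cokernels, we resolve $\mathcal C_0$ by comodules $I^r$ that have no higher Cotor and vanish in degrees $<r$. The cobar complex is exact in $\mathcal P$, so $\operatorname{Cotor}^r(\mathcal R,\mathcal C_0)$ is a subquotient of $\mathcal R\otimes I^r$. This gives the vanishing in $(\star\star)$. Moreover
$$\operatorname{Cotor}^0(\mathcal R,\mathcal C_0)_a=\mathcal R_a\,\square_{\mathcal C_0}\mathcal C_0=\mathcal R_a.$$

The differentials lower $r$ and raise the total degree by one. By $(\star\star)$, the group $\mathcal R_a^\vee$ survives to $E_\infty$, so it is zero. This contradicts Lemma 1. ◇

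**Proof of Theorem 3(b).** Consider the commutative square of systems
$$
\begin{array}{ccc}
M(Y)&\longrightarrow&Y^K\\
\downarrow&&\downarrow\\
\widehat M(Y)&\longrightarrow&\{(Y_s)^K\}.
\end{array}
$$
By (T1), the right map is a homology pro-isomorphism in each cosimplicial degree. It is therefore an $A$-equivalence. The left map is an isomorphism on $\mathcal H_0$ by construction.

If $H^0(\phi)$ is bijective, the bottom map thus satisfies hypothesis 1) of Lemma 7. It satisfies 2) by Proposition 3, applied to each $Y_s$ with $S=[K,Y]$. So it is an $A$-equivalence, which is the asserted isomorphism. The top map is then an $A$-equivalence exactly when the left map is. ◇

**Proof of Theorem 1 in characteristic $p$.** By Lemma 4, there is no cohomology in negative degrees. Suppose that $H^0(\phi)$ is bijective. By Lemma 1, the constant tower $H_0(M(Y))$ maps isomorphically to $\{H_0T_s((Y_s)^K)\}$. Hence
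$$H_0(M(Y))\longrightarrow H_0T_s((Y_s)^K)$$
is injective for some $s$. This map factors through $H_0(M(Y_s))$, so $[K,Y]\to[K,Y_s]$ is injective. Proposition 1 and Theorem 3(b) now give convergence. The converse is obvious. ◇

**Proof of Theorem 2(b).** We first show that $H^0(\phi)$ is bijective for each target $Y_s$. By (T4), the $n$-th Postnikov section of $Y_s$ has finite $p$-groups as homotopy groups, so (C4) applies to it. The space $Y_s$ is built from this section by finitely many fibrations $W'\to W\to K(V,m)$ with $m\ge n+2$. These do not change the set of homotopy classes of maps from $K$.

They do not change $H^0A$ either. Indeed, by (C1), the cosimplicial space $E=K(V,m)^K$ is $A$-equivalent to a simply connected space. In the spectral sequence for $A(W'^K)\simeq A(\Phi(W^K\to E))$, the normalized $r$-th column is dual to $\mathcal H_*(W^K)\otimes\widetilde{\mathcal H}_*(E)^{\otimes r}$. It lies in total degrees $\ge r$. So the cone of $A(W^K)\to A(W'^K)$ has cohomology only in positive degrees.

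Passing to the colimit, we get
$$H^0A(Y^K)=\operatorname{colim}_s\mathbf F_p^{[K,Y_s]} .$$
The sets $[K,Y_s]$ are finite, so this is the countable algebra of locally constant functions on the profinite set $\lim[K,Y_s]$. If it maps isomorphically to $\mathbf F_p^{[K,Y]}$, then $[K,Y]$ is finite, and Stone duality gives the required bijection. Conversely, such a bijection makes $H^0(\phi)$ bijective, and Theorem 1 applies.

Finally, if $H_{n+1}(Y;\mathbf F_p)$ is finite, the fundamental groups of the $M(Y_s)$ are finite by (T4). Their $\lim^1$ is trivial, so $[K,\widehat Y]=\lim[K,Y_s]$. ◇

# 3 Examples.

## 3.1 Maps from four-manifolds to the sphere.

Outside the connectivity range, convergence depends on the arithmetic of the cup product of the source.

**Corollary 1** *Let $K$ be a triangulation of the connected sum of $r\ge1$ copies of $\mathbf{CP}^2$. The space of maps from $|K|$ to $S^2$ is connected. The model $(S^2)^K$ is not convergent in characteristic zero. In characteristic $p$, it is convergent exactly in the following cases:*

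- *$r=1$;*
- *$r=2$ and $p\not\equiv1\bmod4$;*
- *$r\in\{3,4\}$ and $p=2$.*

**Proof.** The first $k$-invariant of $S^2$ is the cup square. Since $\dim K=4$, the classes $x\in H^2(K;\mathbf Z)$ induced by maps to $S^2$ are exactly those with $x^2=0$. A map with $x=0$ lifts to $S^3$. The lift is null, because $H^3(K;\mathbf Z)=0$ and $Sq^2:H^2(K;\mathbf Z)\to H^4(K;\mathbf F_2)$ is onto. The same statements hold for the $p$-completed spheres, with $\mathbf Z_p$ in place of $\mathbf Z$.

Thus $[K,S^2]$ is a point, and $[K,\widehat{S^2}]$ is a point if and only if $x_1^2+\dots+x_r^2$ has no non-trivial zero over $\mathbf Q_p$. This happens exactly in the listed cases. Apply Theorem 2. ◇

## 3.2 Targets of infinite type.

Without its finiteness hypothesis, the criterion of Theorem 2(b) fails in both directions, although Theorem 1 still applies. We work with pointed maps, $|K|=\mathbf{CP}^2$ and $\Bbbk=\mathbf F_p$.

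Let $V$ be the space of finitely supported sequences $(x_0,x_1,\dots)$ in $\mathbf F_p$. Let $V'$ be a vector space with a chosen basis, and let $q=(q_j):V\to V'$ be the quadratic map $x\mapsto b(x,x)$ of a bilinear map $b$. Let $Y$ be the fibre of the corresponding cup square $K(V,2)\to K(V',4)$. It is elementary, and
$$[K,Y]=[K,\widehat Y]=\lim[K,Y_s]=q^{-1}(0).$$

Write $\operatorname{Pol}(V)$ for the functions on $V$ that are possibly infinite linear combinations of monomials of bounded degree. Let $J$ be the ideal of sums $\sum g_jq_j$ in which the $g_j$ have uniformly bounded degree.

**Lemma 8** *We have $H^0A(Y^K)=\operatorname{Pol}(V)/J$, and $H^0(\phi)$ is restriction to $q^{-1}(0)$.*

**Proof.** The classical computation of the cobar construction in degree zero gives $\mathcal H_0(\omega K(V,1))=\{\Bbbk[V]/I^s\}$, where $I$ is the augmentation ideal. Call this tower $\mathcal P_V$. Its dual is $\operatorname{Pol}(V)$. By Lemma 6 and Step 1 of Proposition 3,
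$$\mathcal H_*(K(V,2)^K)=\mathcal P_V,\qquad\mathcal H_*(K(V',4)^K)=\mathcal P_{V'}\otimes H_*K(V',2).$$

The cobar spectral sequence for $A(Y^K)$ therefore starts from the dual of a tensor product of two complexes. One is the cobar complex of $H_*K(V',2)$, whose normalization reduces to $\Bbbk$ in total degrees $\le0$. The dual of the other is the simplicial ring $\operatorname{Pol}(V\times V'^{\,\bullet})$. The Frobenius is the identity on this ring, and it vanishes on the higher homotopy of any simplicial commutative $\mathbf F_p$-algebra [5, Prop. 11.6]. So this ring has only a $\pi_0$, which is the whole $E_2$-term in total degrees $\le0$.

This $\pi_0$ is the quotient of $\operatorname{Pol}(V)$ by the functions $h(x,q(x))-h(x,0)$ with $h\in\operatorname{Pol}(V\times V')$. These functions form the ideal $J$. ◇

*Convergence with infinitely many components.* Take $q(x)=(x_ix_j)_{i<j}$. Then $q^{-1}(0)$ is the union of the coordinate axes. Modulo $J$, every element has a unique expression $c+\sum_ig_i(x_i)$ with $g_i(0)=0$ and $\deg g_i<p$. These are exactly the functions on $q^{-1}(0)$. By Theorem 1, $Y^K$ is convergent.

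*Divergence with one component.* Take $q(x)=(x_i(x_i-x_{i+1}))_{i\ge0}$. Since sequences are finitely supported, $q^{-1}(0)=\{0\}$. Suppose that $x_0\in J$. Set $x_0=1$, set $x_i=0$ for $i\ge N$, and let the other variables range over $\{0,1\}$. We obtain identities
$$1=\sum_{i<N}g_i\,x_i(1-x_{i+1})$$
whose degree is bounded independently of $N$. Buss and Pitassi [11] proved that such identities require degree of order $\log N$; see also [12], which works over any field. Hence $x_0$ is a non-zero element in the kernel of $H^0(\phi)$, and $Y^K$ is not convergent.

## 3.3 The two hypotheses of Theorem 1.

Nilpotency of the target cannot be omitted, over any field. Let $Y$ be an aspherical integral homology $3$-sphere and $|K|=S^2$, and consider unpointed maps. A degree one map $Y\to S^3$ is a homology equivalence. By (C1), $H^*A(Y^K)\cong H^*(M(S^3))$, which is $\Bbbk$ in degrees $0$ and $1$. On the other hand, $M(Y)\simeq Y$. So $H^i(\phi)$ is bijective for $i\le0$, but not for $i=1$.

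Nor can the source be an arbitrary simplicial finite set. Let $K$ be the nerve of $\mathbf Z/2$, let $Y=SU$ and $\Bbbk=\mathbf Q$, and consider pointed maps. By (C2), $A(Y^K)\simeq\mathbf Q$. By Atiyah's computation of the $K$-theory of $\mathbf{RP}^\infty$ [2], the mapping space is connected and its fundamental group is the group of $2$-adic integers. Again $H^i(\phi)$ is bijective for $i\le0$, but not for $i=1$.
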